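\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Util}{\operatorname{Util}}
\newcommand{\cU}{\mathcal U}
\newcommand{\wt}{\widetilde}

\title{Sybil-Proof Automated Market Makers\\ with Unrestricted Budget Reports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Li, Shi, Zhang, Xia, and Han recently used adaptive clinching to build a batch mechanism for two-asset automated market makers (AMMs) that is Sybil-proof and weakly Pareto optimal. Their theorem assumes that a trader's identities never declare more than its true budget in total. They show that deterministic mechanisms need such an assumption, and a companion paper extends this barrier to a much weaker notion of efficiency.

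We remove the assumption at an arbitrarily small cost. For every $\varepsilon>0$, we give a randomized mechanism that is incentive compatible against any number of identities with arbitrary directions, values, and budgets. It is individually rational and settles exactly in every realization, and it is weakly Pareto optimal with probability at least $1-\varepsilon$. The main step is a stronger deterministic theorem: clinching already withstands every overreport that cannot be exposed by a feasible, individually rational trade. A rare Sybil-proof audit exposes the others. Finally, we prove that $\varepsilon=0$ is impossible for every admissible pricing curve, even for randomized mechanisms.
\end{abstract}

\section{Introduction}

An automated market maker (AMM) is a contract, called the \emph{pool}, that exchanges two assets $X$ and $Y$ along a public curve. The constant-product curve, for instance, keeps the product of the two reserves fixed. Each trade changes the price of the next, so whoever assembles a block can profit by reordering trades and inserting trades of its own.

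\paragraph{AMM mechanism design.}
Chan, Wu, and Shi~\cite{CWS} proposed to counter such attacks by passing all orders of a block to a mechanism. An order names the asset it sells, a value, and a budget. The mechanism must \emph{settle exactly}: it neither adds nor discards tokens, and it leaves the pool on its curve. Two further properties are sought.
\begin{enumerate}
\item \textbf{Sybil-robust incentive compatibility.} No trader or block builder gains by misreporting, reordering, or submitting orders under additional identities.
\item \textbf{Efficiency.} Full Pareto optimality conflicts with the first property~\cite{LSZ,Otter}. The goal is therefore \emph{weak Pareto optimality}: the traders willing to trade at the initial price cannot gain by trading among themselves, or by selling more to the pool.
\end{enumerate}
As in \cite{ZLS}, we assume that submitted orders cannot be censored.

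\paragraph{The budget barrier.}
The main theorem of Zhang et al.~\cite[Theorem~1.1]{ZLS} achieves both properties, provided that the budgets a trader declares in its own direction sum to at most its true budget. If budgets may be overreported, no deterministic mechanism achieves both~\cite[Theorem~1.2]{ZLS}. For deterministic anonymous mechanisms, even the condition on selling more to the pool is unattainable by itself~\cite{ZXS}. The known ways to allow overreports either assume fair sequencing and weaken efficiency~\cite{CWS}, or give up exact settlement~\cite{Otter}.

\subsection{Our Results and Contributions}

\paragraph{Our main result.}
An arbitrarily small amount of randomness makes the budget assumption unnecessary.

\begin{theorem}[Sybil-robust AMM with unrestricted budgets]\label{thm:main}
For every admissible AMM and every $\varepsilon\in(0,1)$, there is a randomized mechanism that
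\begin{enumerate}
\item is individually rational and settles exactly in every realization;
\item is Sybil-robust incentive compatible, with no restriction on the number, directions, values, or budgets of a trader's orders; and
\item on every profile, is weakly Pareto optimal for eligible bids with probability at least $1-\varepsilon$.
\end{enumerate}
\end{theorem}

The curves, utilities, and efficiency notion are those of \cite{ZLS}. The incentive guarantee does not require risk neutrality. Every deviation either exceeds the trader's true budget with positive probability, or is stochastically dominated by truthful bidding.

\paragraph{A stronger deterministic guarantee.}
The core of the proof strengthens \cite[Theorem~1.1]{ZLS} with no randomness and no loss in efficiency. Call a deviation \emph{covered} if, at every price, at least one of the following holds:
\begin{itemize}
\item the budget that the trader still has bidding at that price, net of its eligible opposite-direction orders, is at most its true budget; or
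\item its true budget is at least the amount that the pool and the other traders' eligible opposite orders can absorb at that average price, when those orders are filled at the initial price.
\end{itemize}
Definition~\ref{def:covered} makes this precise. Every deviation allowed in \cite{ZLS} is covered, and so are deviations with arbitrarily large overreports.

\begin{theorem}[Deterministic mechanism]\label{thm:det}
For every admissible AMM, there is a deterministic mechanism that is individually rational, settles exactly, is weakly Pareto optimal for eligible bids, and admits no profitable covered deviation.
\end{theorem}

\paragraph{Necessity of the error probability.}
The impossibility theorems of \cite{ZLS,ZXS} concern deterministic mechanisms, so they do not exclude $\varepsilon=0$ in Theorem~\ref{thm:main}. We exclude it.

\begin{theorem}[Impossibility for randomized mechanisms]\label{thm:imp}
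Fix any admissible AMM. No randomized mechanism is Sybil-robust incentive compatible in expectation while being, almost surely on every profile, individually rational, exactly settling, and weakly Pareto optimal for eligible bids. This holds even if no single order may declare more than its owner's true budget.
\end{theorem}

Thus, under the first two requirements of Theorem~\ref{thm:main}, weak Pareto optimality can be guaranteed with probability $p$ if and only if $p<1$. Theorem~\ref{thm:imp} applies to more mechanisms than the earlier impossibilities, but it does not subsume them: the one in \cite{ZLS} uses no Sybil identities, and the one in \cite{ZXS} uses a weaker efficiency notion.

\paragraph{Techniques.}
Bhattacharya et al.~\cite{BCMX} deter overreports in the classical clinching auction by sometimes charging a bidder its whole declared budget. We borrow this idea, but cannot use it directly. A large budget cannot be collected in any outcome that is individually rational and settles exactly. Some overreports therefore go undetected however we randomize, and Theorem~\ref{thm:det} shows that these are harmless. To prove it, we describe clinching by the amounts that traders \emph{sell}. The comparison of two gain gaps introduced in \cite{ZLS} then treats splitting, opposite orders, and overreports in one short argument.

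The remaining overreports are exposed by an audit, which proposes a random feasible trade and executes it if every order accepts its part. Since this trade can be profitable, the audit must itself be Sybil-proof. We cut the trade into tickets and distribute each by a scaled version of the lottery of Mazorra and Della Penna~\cite{MD}.

\paragraph{Scope.}
Theorem~\ref{thm:main} uses the hard-budget utility of \cite{ZLS,ZXS}, under which an overdraft has utility $-\infty$. The audit may expose a given overreport with very small probability, and we make no claim for bounded penalties. We also assume that the mechanism's coins are drawn after the batch is fixed.

\subsection{Additional Related Work}

\paragraph{AMM mechanism design.}
Filling the smaller side of the market at the initial price is due to Chan et al.~\cite{CWS}, and folding that side into the pricing curve appears in Shi et al.~\cite{Otter}. We use both devices. The companion paper \cite{ZXS} attains the pool clause of weak Pareto optimality when Sybils, overreports, or value misreports are forbidden. Peng~\cite{Peng} gives a randomized uniform-price mechanism that approximates trading volume, under a weaker incentive notion and without exact settlement.

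\paragraph{Adaptive clinching and private budgets.}
Clinching is due to Ausubel~\cite{Aus}. Dobzinski, Lavi, and Nisan~\cite{DLN} adapted it to public budgets and proved a deterministic impossibility for private budgets. The randomized auction of \cite{BCMX} handles private budgets for a fixed divisible supply. It is individually rational in expectation, and its analysis does not consider Sybil identities.

\section{Definitions}

We use the model of \cite{ZLS}, extended to randomized mechanisms and unrestricted strategies. Write $z_+:=\max\{z,0\}$.

\subsection{AMM Reserve and Slippage Curves}

The pool starts at a point $(x_0,y_0)$ on the graph of $\varphi:(0,\infty)\to(0,\infty)$. The AMM is \emph{admissible} if $\varphi$ is a convex, strictly decreasing bijection that is differentiable at $x_0$. We rescale $X$ so that the spot price $-\varphi'(x_0)$ is $1$.

On receiving a net amount $y>-y_0$ of $Y$, the pool releases $F(y):=x_0-\varphi^{-1}(y_0+y)$ units of $X$. Define the \emph{slippage}
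\[
 K(y):=y-F(y).
\]
The function $F$ is concave, strictly increasing, and bounded by $x_0$, with $F(0)=0$ and $F'(0)=1$. Hence $K$ is convex and nonnegative, and
\begin{equation}\label{eq:K}
 K(0)=K'(0)=0,\qquad 0\le K'_+(y)<1\quad\text{and}\quad K(y)\ge y-x_0\qquad(y\ge0).
\end{equation}
Exchanging the two assets gives another admissible AMM.

\subsection{AMM Mechanism}

An \emph{order} has a direction (sell-$Y$ or sell-$X$), a value $v\ge0$ for one unit of $X$ in units of $Y$, and a budget $q\ge0$ in the asset it sells. A sell-$Y$ order is \emph{eligible} if $v\ge1$, and a sell-$X$ order is eligible if $v\le1$.

A \emph{trade} is a vector $\Delta=(\Delta_X,\Delta_Y)$ of changes in holdings. It is \emph{legal} for a sell-$Y$ order if $\Delta_X\ge0$ and $-q\le\Delta_Y\le0$, and symmetrically for a sell-$X$ order. An \emph{outcome} gives each order $i$ a legal trade $\Delta_i$. It \emph{settles exactly} if $(x_0,y_0)-\sum_i\Delta_i$ lies on the graph of $\varphi$. A \emph{mechanism} maps each finite profile of orders to a random outcome, without seeing who owns them.

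\subsection{Strategy Space and Utility}

A trader's true type is one order, with value $V$ and budget $Q$. A \emph{deviation} replaces that order by any finite collection of orders. Let $\Delta$ be the sum of the trades given to the trader's orders. A sell-$Y$ trader \emph{overdraws} if $-\Delta_Y>Q$, and \emph{reverses} if $\Delta_Y>0>\Delta_X$. For a sell-$X$ trader, exchange $X$ and $Y$ in these two definitions. The utility is $-\infty$ if the trader overdraws or reverses, and $V\Delta_X+\Delta_Y$ otherwise.

\paragraph{Margins.}
The \emph{margin} of an eligible order is $t:=1-1/v$ if it sells $Y$, and $t:=1-v$ if it sells $X$. We always divide the utility of an eligible sell-$Y$ trader by $V$, which preserves its preferences. In either direction, an eligible trader who sells $y$ units and receives $x$ units then has utility
\[
 x-(1-t)y,
\]
unless it overdraws or reverses. Our positive results allow all margins in $[0,1]$, so the two directions are symmetric.

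Call a trade \emph{spot-bounded} if $\Delta_X+\Delta_Y\le0$. Sums of spot-bounded trades are spot-bounded.

\begin{fact}[Spot-bounded trades]\label{fact:spot}
Suppose a trader's net trade is spot-bounded and has finite utility. If its type is ineligible, the utility is at most $0$. If its type is an eligible sell-$Y$ order of margin $t$, the utility is at most $t\Delta_X$, and $\Delta_X\le Q$. For every type, positive utility implies that the trade is legal for the truthful order.
\end{fact}

\begin{proof}
For a sell-$Y$ type with $V<1$, if $\Delta_X\ge0$ then the utility is at most $(V-1)\Delta_X\le0$. If $\Delta_X<0$, finiteness forces $\Delta_Y\le0$. For a sell-$X$ type with $V>1$, finiteness and spot-boundedness force $\Delta_X\le0$, and the utility is again at most $(V-1)\Delta_X\le0$.

For an eligible sell-$Y$ type, $\Delta_X+(1-t)\Delta_Y\le t\Delta_X$ and $\Delta_X\le-\Delta_Y\le Q$. Positive utility thus gives $0<\Delta_X\le-\Delta_Y\le Q$. The eligible sell-$X$ case is symmetric.
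\end{proof}

\subsection{Desired Properties}

Properties of an outcome are evaluated by treating each order as a truthful trader. An outcome is \emph{individually rational} if every order has nonnegative utility. The \emph{holdings} of an order are its unspent budget and the tokens it received.

\begin{definition}[Weak Pareto optimality]\label{def:wpo}
An exactly settling outcome is \emph{weakly Pareto optimal for eligible bids} if the following hold.
\begin{enumerate}
\item \emph{Internal clause.} No set of eligible orders can redistribute its holdings so that each member's change $(\delta x_i,\delta y_i)$ satisfies $v_i\delta x_i+\delta y_i\ge0$, with at least one inequality strict.
\item \emph{Pool clause.} No eligible order gains by selling part of its unspent budget to the pool in its final state.
\end{enumerate}
\end{definition}

\begin{definition}[Sybil-robust incentive compatibility]\label{def:ic}
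Fix a trader's type, the other orders, and a deviation. Let $\Util^{\rm tr}$ and $\Util^{\rm dev}$ be the trader's random utilities under truthful bidding and under the deviation. A mechanism is \emph{Sybil-robust incentive compatible in expectation} if always $\Ex\Util^{\rm dev}\le\Ex\Util^{\rm tr}$. It is \emph{Sybil-robust incentive compatible} if always either the deviation overdraws with positive probability, or
\begin{equation}\label{eq:fosd}
 \Pr[\Util^{\rm dev}>c]\le\Pr[\Util^{\rm tr}>c]\qquad\text{for every }c\in\mathbb R.
\end{equation}
\end{definition}

Exactly settling outcomes are bounded on each profile, so the second notion implies the first. Our mechanisms ignore the sequence in which orders are listed, so reordering is of no use to a builder.

\section{Warmup: The Deterministic Clinching Mechanism}\label{sec:clinch}

We first give a self-contained description of the auction of \cite{ZLS} in coordinates suited to overreports.

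\subsection{Dominant Side and Target}

Ineligible orders receive the zero trade. Among eligible orders, the direction with the larger total budget is \emph{dominant}, and the other is the \emph{minority}. Ties go to sell-$Y$, although no proof depends on this choice. We describe the case where sell-$Y$ is dominant. In the other case, exchange the assets.

Let $M$ be the minority's total budget. Each minority order sells its whole budget at the spot price. For $r\ge0$ and $s\in[0,1]$, put
\[
 K_M(r):=K\bigl((r-M)_+\bigr),\qquad \psi_s(r):=sr-K_M(r).
\]
Thus $\psi_s(r)$ is the surplus that traders of margin $s$ obtain by selling $r$ units, first to the minority and then to the pool.

For $s<1$, the function $\psi_s$ is concave and tends to $-\infty$ by \eqref{eq:K}. Let $\Pi(s)$ be its maximum and $Z(s)$ its largest maximizer. Then $\psi_s$ is strictly decreasing on $[Z(s),\infty)$. Every maximizer of $\psi_s$ is a subgradient of the convex function $\Pi$ at $s$, and $0\le\Pi(s)\le sZ(s)$. Hence any selection $z(s)$ of maximizers is nondecreasing and satisfies
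\begin{equation}\label{eq:Pi}
 \Pi(s)=\int_0^s z(s')\dif s'.
\end{equation}
Also $Z(0)\ge M$, and $Z(s)\to\infty$ as $s\uparrow1$ because $K'_+<1$.

For $s<1$, define the \emph{target} and the \emph{absorption limit} by
\[
 \rho(s,g):=\max\bigl(\{Z(s)\}\cup\{r\ge0:\psi_s(r)\ge g\}\bigr),\qquad L_M(s):=\rho(s,0).
\]
The target is the unique $r\ge Z(s)$ with $\psi_s(r)=\min\{g,\Pi(s)\}$. It is nondecreasing in $s$, and continuous and nonincreasing in $g$. The limit $L_M(s)$ is the largest amount that traders of margin $s$ can sell without a loss.

\subsection{Continuous Evolution and Termination}

Let $(t_i,q_i)$ be the margins and budgets of the dominant orders. A clock $s$ rises from $0$. Put
\[
 B(s):=\sum_{i:\,t_i>s}q_i,\qquad B(s-):=\sum_{i:\,t_i\ge s}q_i.
\]
Let $\Gamma$ be the absolutely continuous solution on $[0,1)$ of $\Gamma(0)=0$ and
\begin{equation}\label{eq:ode}
 \Gamma'(s)=\sum_{i:\,t_i>s}\min\bigl\{q_i,(q_i-h(s))_+\bigr\},
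 \qquad h:=B-R,\qquad R(s):=\rho(s,\Gamma(s)).
\end{equation}
The right side is bounded, measurable in $s$, and continuous in $\Gamma$, so a solution exists by Carath\'eodory's theorem. It is also nonincreasing in $\Gamma$. The squared difference of two solutions therefore cannot grow, and the solution is unique.

The \emph{stopping time} and \emph{total sale} are
\[
 \tau:=\min\{s:R(s)\ge B(s)\},\qquad R^*:=\min\{R(\tau),B(\tau-)\}.
\]
Order $i$ sells $y_i:=q_i$ if $t_i>\tau$, and $y_i:=0$ if $t_i<\tau$. The orders with $t_i=\tau$ share the remainder $R^*-B(\tau)$ in proportion to their budgets. Define the \emph{running sale} of order $i$, and the amount $x_i$ it receives, by
\[
 y_i(s):=\begin{cases}
 (q_i-h(s))_+,& s<\min\{t_i,\tau\},\\
 0,& t_i\le s<\tau,\\
 y_i,&\tau\le s\le1,
 \end{cases}
 \qquad x_i:=\int_0^1y_i(s)\dif s.
\]

\begin{remark}
In \cite{ZLS}, the clock price is $1/(1-s)$, the cost of the chord target is our $R$, and the water level is our $h$. Their rule for sharing at $\tau$ differs, but our proofs work for any sharing that respects budgets. We do not rely on this correspondence.
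\end{remark}

\section{Proofs for the Deterministic Clinching Mechanism}

\subsection{Single-Run Structure}

We use the following barrier principle. An absolutely continuous function that starts at zero, and has nonnegative derivative almost everywhere on the set where it is negative, is never negative. We also use
\begin{equation}\label{eq:super}
 \sum_i(q_i-h)_+\le\Bigl(\sum_iq_i-h\Bigr)_+\qquad(h\ge0).
\end{equation}

\begin{lemma}[Target path]\label{lem:path}
Set $R(0-):=0$. For every $s\in[0,1)$:
\begin{enumerate}
\item $\psi_s(R(s))=\Gamma(s)$ and $M\le Z(s)\le R(s)\le L_M(s)$;
\item $R$ is nondecreasing and right-continuous; and
\item $\psi_s$ is nonincreasing on $[R(s-),\infty)$ and equals $\Gamma(s)$ on $[R(s-),R(s)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $0\le\Gamma'\le R$ almost everywhere. This follows from \eqref{eq:super} when $h\ge0$, and from $\Gamma'=B<R$ when $h<0$. Where $\Gamma>\Pi$, we have $R=Z$, so $(\Pi-\Gamma)'\ge0$ by \eqref{eq:Pi}. The barrier principle gives $0\le\Gamma\le\Pi$, which proves item~1.

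Fix $s_0<s_1$ and let $r:=R(s_0)$. If $Z(s_1)\ge r$, then $R(s_1)\ge r$. Otherwise $Z<r$ on $[s_0,s_1]$. The function $s\mapsto\psi_s(r)-\Gamma(s)$ vanishes at $s_0$. Where it is negative, $R(s)<r$, so its derivative $r-\Gamma'(s)$ is positive. Hence $\psi_{s_1}(r)\ge\Gamma(s_1)$, and again $R(s_1)\ge r$. Taking right limits in item~1 gives $\psi_s(R(s+))=\Gamma(s)$, so $R(s+)=R(s)$.

For $s>0$, left limits give $\psi_s(R(s-))=\Gamma(s)$. Each $\psi_{s'}$ with $s'<s$ decreases on $[R(s-),\infty)$, so the limit $\psi_s$ is nonincreasing there. This proves item~3 for $s>0$. For $s=0$, use $\psi_0=-K_M$.
\end{proof}

Since $R-B$ is right-continuous and $Z\to\infty$, the stopping time exists and $\tau<1$. If $\tau>0$, then $B(\tau-)\ge R(\tau-)\ge M$. If $\tau=0$, then $B(\tau-)\ge M$ by dominance. In both cases,
\begin{equation}\label{eq:Rstar}
 \max\{M,B(\tau),R(\tau-)\}\le R^*\le R(\tau).
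\end{equation}
In particular, the sharing rule is well defined, $0\le y_i\le q_i$, and $\sum_iy_i=R^*$.

\begin{lemma}[Running sales]\label{lem:running}
We have $0\le y_i(s)\le y_i$ for all $s$, and $y_i(s)=y_i$ for $s\ge t_i$. Moreover,
\begin{equation}\label{eq:total}
 \int_0^s\sum_iy_i(s')\dif s'=
 \begin{cases}\psi_s(R(s)),&s<\tau,\\ \psi_s(R^*),&\tau\le s\le1.\end{cases}
\end{equation}
For every $t\in[0,1]$,
\begin{equation}\label{eq:util}
 x_i-(1-t)y_i\le\int_0^ty_i(s)\dif s,\qquad\text{with equality if }t=t_i.
\end{equation}
\end{lemma}

\begin{proof}
If $t_i<\tau$ and $s<t_i$, then $h(s)\ge q_i+B(t_i)-R(t_i)>q_i$. So the running sale of $i$ is identically zero. If $t_i\ge\tau$ and $s<\tau$, then $q_i-y_i\le B(\tau-)-R^*\le h(s)$ by \eqref{eq:Rstar}. So $y_i(s)\le y_i$. This proves the first sentence.

For $s<\tau$ we have $h(s)>0$, so the running sales sum to $\Gamma'(s)$ almost everywhere. This gives the first case of \eqref{eq:total}. Lemma~\ref{lem:path} and \eqref{eq:Rstar} give $\Gamma(\tau)=\psi_\tau(R^*)$, and adding $(s-\tau)R^*$ gives the second case. Finally, the right side of \eqref{eq:util} exceeds the left side by $\int_t^1(y_i-y_i(s))\dif s$.
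\end{proof}

\subsection{Feasibility and Efficiency}

\begin{theorem}[Settlement, rationality, and efficiency]\label{thm:feas}
The clinching outcome settles exactly, is individually rational, and is weakly Pareto optimal for eligible bids. Every order's trade is spot-bounded.
\end{theorem}

\begin{proof}
By \eqref{eq:total} at $s=1$, and since $R^*\ge M$, the dominant side pays $R^*$ and receives $\psi_1(R^*)=M+F(R^*-M)$. The minority takes $M$ units and supplies $M$ units. The pool therefore takes $R^*-M\ge0$ and releases $F(R^*-M)$, which is exact settlement. Lemma~\ref{lem:running} gives $0\le x_i\le y_i$ and nonnegative utility for dominant orders. Minority orders are eligible and trade at the spot price, so they also have nonnegative utility.

For the pool clause, only a dominant order with $t_i\le\tau$ can have unspent budget. Selling $\delta>0$ more changes its utility by
\[
 \psi_{t_i}(R^*+\delta)-\psi_{t_i}(R^*)\le\psi_\tau(R^*+\delta)-\psi_\tau(R^*)\le0,
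\]
by Lemma~\ref{lem:path} and \eqref{eq:Rstar}.

For the internal clause, let $\lambda:=1/(1-\tau)$ if sell-$Y$ is dominant, and $\lambda:=1-\tau$ otherwise. In both cases, an eligible order with $v_i>\lambda$ holds no $Y$, and one with $v_i<\lambda$ holds no $X$. Consider a redistribution with gains $g_i:=v_i\delta x_i+\delta y_i\ge0$. If $v_i>\lambda$, then $\delta y_i\ge0$, so $\lambda\delta x_i+\delta y_i\ge(\lambda/v_i)g_i$. If $v_i\le\lambda$, then $(\lambda-v_i)\delta x_i\ge0$, so $\lambda\delta x_i+\delta y_i\ge g_i$. The quantities $\lambda\delta x_i+\delta y_i$ sum to zero and $\lambda>0$. Hence every $g_i$ is zero.
\end{proof}

\subsection{Incentive Compatibility Against Covered Deviations}

Fix a trader with an eligible type and true budget $Q$. Call the other traders' orders \emph{outside} orders. Let $N$ be the eligible outside orders in the trader's direction, and let $M$ be the total budget of the eligible outside orders in the opposite direction. For a deviation, let $G$ be the trader's eligible orders in its own direction, and let $E$ be the total budget of its eligible opposite orders. Write $B_G(s)$ and $B_N(s)$ for the total budget of the orders in $G$ and $N$ whose margins exceed $s$. Compute $L_M$ from the slippage in the trader's direction, whether or not that direction is dominant.

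\begin{definition}[Covered deviation]\label{def:covered}
The deviation is \emph{covered} if, for every $s\in(0,1)$,
\[
 B_G(s)\le Q+E\qquad\text{or}\qquad L_M(s)\le Q.
\]
Every deviation of an ineligible type is also called covered.
\end{definition}

The strategies of \cite{ZLS} satisfy $B_G(s)\le Q$, so they are covered. For a further example, take the constant-product curve with $x_0=y_0=1$ and $M=0$. Then $L_0(s)=s/(1-s)$. A covered deviation of a sell-$Y$ trader stays covered after adding sell-$Y$ orders with any budgets and with values at most $1+Q$.

\begin{theorem}[Covered deviations are unprofitable]\label{thm:covered}
In the clinching mechanism, no covered deviation gives more utility than truthful bidding.
\end{theorem}

\begin{proof}
We may assume that the deviation has finite utility. All trades are spot-bounded, so Fact~\ref{fact:spot} handles ineligible types. By symmetry, let the truthful order $k$ be an eligible sell-$Y$ order of margin $t\in[0,1]$. If it is in the minority, it obtains $tQ$, which no deviation exceeds by Fact~\ref{fact:spot}.

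Suppose then that sell-$Y$ is dominant under truthful bidding. Unmarked symbols refer to that run. The truthful utility is $\int_0^ty_k(s)\dif s$, where for $s<t$,
\begin{equation}\label{eq:yk}
 y_k(s)=\begin{cases}(R(s)-B_N(s))_+,&s<\tau,\\ Q,&s\ge\tau.\end{cases}
\end{equation}

\paragraph{The deviation makes sell-$X$ dominant.}
Let $D$ be the total budget of $N$. These orders receive $D$ units of $X$. The outside sell-$X$ orders supply at most $M$ units, and the pool releases none. Hence the trader has $\Delta_X\le M-D$, and its utility is at most $t\min\{Q,M-D\}$ by Fact~\ref{fact:spot}. Since $R\ge M$, equation \eqref{eq:yk} shows that truthful bidding gives at least this much.

\paragraph{The deviation leaves sell-$Y$ dominant.}
Mark the deviating run by tildes, and let a subscript $G$ or $N$ on a sale denote the sum over that set. The minority budget is now $M+E$, so
\begin{equation}\label{eq:shift}
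 \wt\psi_s(r+E)=\psi_s(r)+sE\qquad(r\ge0).
\end{equation}
The trader's opposite orders contribute $-tE$ to its utility. By \eqref{eq:util}, its total utility is at most $\int_0^t(\wt y_G(s)-E)\dif s$. Define the gain gaps
\[
 a(s):=\int_0^s\bigl(y_k(s')-\wt y_G(s')+E\bigr)\dif s',\qquad
 b(s):=\int_0^s\bigl(\wt y_N(s')-y_N(s')\bigr)\dif s'.
\]
It suffices to show that $a(t)\ge0$.

Let $P(s):=\wt R(s)-E$ for $s<\wt\tau$, and $P(s):=\wt R^*-E$ for $s\ge\wt\tau$. Then $P(s)\ge M\ge0$. For $s<\min\{t,\tau\}$, equations \eqref{eq:total} and \eqref{eq:shift} give
\begin{equation}\label{eq:gap}
 a(s)-b(s)=\psi_s(R(s))-\psi_s(P(s)).
\end{equation}
We also have
\begin{equation}\label{eq:group}
 \wt y_G(s)\le\bigl(P(s)+E-B_N(s)\bigr)_+.
\end{equation}
For $s<\wt\tau$, this is \eqref{eq:super} applied to the orders of $G$ with margin above $s$. For $s\ge\wt\tau$, the total sale is $P(s)+E$, and $\wt y_N(s)\ge B_N(s)$ because every order with margin above $s$ sells its whole budget.

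Consider a point $s\in(0,\min\{t,\tau\})$ at which $a'$ and $b'$ equal their integrands.
\begin{itemize}
\item Suppose $a(s)\le b(s)$. Since $\psi_s$ is strictly decreasing on $[R(s),\infty)$, equation \eqref{eq:gap} gives $P(s)\le R(s)$. By \eqref{eq:group} and \eqref{eq:yk}, $\wt y_G(s)\le y_k(s)+E$. Thus $a'(s)\ge0$.

\item Suppose $a(s)>b(s)$. We claim that $b'(s)\ge0$. If $s\ge\wt\tau$, then $\wt y_N(s)\ge B_N(s)\ge y_N(s)$. If $L_M(s)\le Q$, then $R(s)\le Q$ by Lemma~\ref{lem:path}, so $h(s)\ge B_N(s)$ and $y_N(s)=0$.

In the remaining case, $s<\wt\tau$, and $B_G(s)\le Q+E$ because the deviation is covered. By \eqref{eq:shift}, $\psi_s$ is strictly decreasing on $[P(s),\infty)$, so \eqref{eq:gap} gives $R(s)\le P(s)$. Therefore
\[
 \wt h(s)=B_G(s)+B_N(s)-P(s)-E\le Q+B_N(s)-R(s)=h(s),
\]
and $\wt y_N(s)\ge y_N(s)$.
\end{itemize}
The function $\min\{a,b\}$ is absolutely continuous. Almost everywhere, its derivative is $a'$ on $\{a\le b\}$ and $b'$ on $\{a>b\}$. It is therefore nondecreasing up to $\min\{t,\tau\}$, and so $a(\min\{t,\tau\})\ge0$.

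Finally, let $\tau\le s<t$. The deviation does not overdraw, so $\wt y_G(s)-E\le\wt y_G-E\le Q=y_k(s)$. Thus $a$ is nondecreasing on this interval, and $a(t)\ge0$.
\end{proof}

Theorems~\ref{thm:feas} and~\ref{thm:covered} prove Theorem~\ref{thm:det}.

\section{Full Audited Clinching Mechanism}

\subsection{Proposals and Tickets}

A \emph{sell-$Y$ proposal} consists of positive rationals $\alpha_1,\dots,\alpha_j$ and $\beta_1,\dots,\beta_\ell$, where $j\ge1$, $\ell\ge0$, and
\[
 m:=\sum_i\beta_i\ \le\ L:=\sum_i\alpha_i.
\]
Put $\sigma:=K(L-m)/L\in[0,1)$. The \emph{tickets} of the proposal are the trades
\[
 \bigl((1-\sigma)\alpha_i,\,-\alpha_i\bigr)\quad(1\le i\le j),
 \qquad(-\beta_i,\,\beta_i)\quad(1\le i\le\ell).
\]
Every ticket is spot-bounded. Their sum is $(F(L-m),-(L-m))$, which settles exactly against the pool. \emph{Sell-$X$ proposals} are obtained by exchanging the assets.

There are countably many proposals. Fix a distribution $\nu$, independent of the orders, that gives each of them positive probability.

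\subsection{Allocation and Settlement}

On a profile of $n$ orders, the \emph{audit} proceeds as follows.
\begin{enumerate}
\item Draw a proposal from $\nu$.
\item Assign each ticket independently to at most one order. Each order is chosen with probability $2^{-n}$, and the ticket is unassigned with probability $1-n2^{-n}$.
\item An order \emph{accepts} if the sum of its tickets is legal for it and has nonnegative utility at its report. In particular, an order with no tickets accepts.
\item If every ticket is assigned and every order accepts, give each order the sum of its tickets. Otherwise nobody trades.
\end{enumerate}
The \emph{audited clinching mechanism} runs the audit with probability $\varepsilon$, and the mechanism of Section~\ref{sec:clinch} with probability $1-\varepsilon$.

\section{Proofs for the Audited Clinching Mechanism}

We show that the audit creates no profitable deviation, and that it exposes every deviation not handled by Theorem~\ref{thm:covered}.

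\begin{lemma}[The audit is Sybil-proof]\label{lem:auditic}
In the audit, every deviation satisfies \eqref{eq:fosd}.
\end{lemma}

\begin{proof}
Truthful utility is always nonnegative, so assume $c\ge0$. Let there be $n_0$ outside orders, and let the deviation have $g$ orders. The case $g=0$ is trivial.

A \emph{configuration} is a proposal together with a map that sends each ticket to an outside order or to the trader. Under truthful bidding, a ticket reaches each of these recipients with probability $2^{-n_0-1}$. Under the deviation, it reaches a given outside order with probability $2^{-n_0-g}$, and the trader with probability $g2^{-n_0-g}$. Both are at most $2^{-n_0-1}$. So no configuration is more likely under the deviation.

Suppose the deviation obtains utility above $c$ in some realization. Then the proposal is executed, so the realization defines a configuration in which all outside orders accept. The trader's net trade is the sum of its tickets. This sum is spot-bounded and has positive utility, so the truthful order accepts it by Fact~\ref{fact:spot}. The same configuration is therefore executed under truthful bidding and gives the same utility. Summing over such configurations proves \eqref{eq:fosd}.
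\end{proof}

\begin{lemma}[Exposure]\label{lem:expose}
In the audit, every deviation that is not covered overdraws with positive probability.
\end{lemma}

\begin{proof}
The trader is eligible, and by symmetry it sells $Y$. There is an $s\in(0,1)$ with $B_G(s)>Q$ and $L_M(s)>Q$. Choose a rational $L$ with
\[
 Q<L<\min\{B_G(s),L_M(s)\}.
\]
The concave function $\psi_s$ vanishes at $0$ and at $L_M(s)$, so $K((L-M)_+)\le sL$. Let $s'$ be the smallest margin in $G$ that exceeds $s$. If $M=0$, put $m:=0$. Otherwise choose a positive rational $m<\min\{L,M\}$ close to $\min\{L,M\}$. Since $s'>s$ and $K$ is continuous, in both cases we can ensure that
\[
 \sigma:=K(L-m)/L\le s'.
\]

Since $L<B_G(s)$, we can split $L$ into positive rationals $\alpha_i$ that fit within the budgets of distinct orders of $G$ with margin at least $s'$. If $m>0$, then $m<M$, so we can likewise split $m$ into positive rationals $\beta_i$ that fit within the budgets of distinct eligible outside sell-$X$ orders.

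With positive probability, the audit draws this proposal and assigns each ticket to its designated order. An order of $G$ receiving $\alpha_i$ has utility at least $(s'-\sigma)\alpha_i\ge0$. An outside order receiving $\beta_i$ is eligible and trades at the spot price. All orders thus accept, and the trader's net sale of $Y$ is $L>Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every outcome of the audit is individually rational and settles exactly, by construction. With Theorem~\ref{thm:feas}, this gives items~1 and~3. A deviation that is not covered overdraws with positive probability, by Lemma~\ref{lem:expose} and $\varepsilon>0$. A covered deviation satisfies \eqref{eq:fosd} in the clinching branch by Theorem~\ref{thm:covered}, and in the audit branch by Lemma~\ref{lem:auditic}. The branch probabilities do not depend on the orders, so \eqref{eq:fosd} holds for the mixture.
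\end{proof}

Every trade in either branch is spot-bounded. Hence in no realization can a set of orders gain one asset without losing the other.

\section{Impossibility of Almost-Sure Weak Pareto Optimality}

We now prove Theorem~\ref{thm:imp}. Suppose that a mechanism with the stated properties exists.

The proof uses a large buyer, a small buyer, and a seller. The small buyer adds \emph{decoys}, which are orders of slightly lower value. Individual rationality and weak Pareto optimality together prevent the decoys from ever trading, so they carry no risk. They nevertheless raise the price paid by the large buyer. The extra payment cannot go to the seller, who could submit the same decoys. Exact settlement then forces a larger trade with the pool, and the small buyer benefits.

\subsection{The Profiles and Basic Consequences}

By \eqref{eq:K}, we can fix $w>0$ with $A:=K(w)>0$. For a large multiple $M$ of $w$, put
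\[
 q_1:=M+w,\qquad q_2:=w,\qquad H:=q_1+q_2,\qquad
 t:=\frac{5A}{3q_1},\qquad t_0:=\frac{4A}{3q_1}.
\]
As $M\to\infty$, we have $t\to0$ and $tH\to5A/3$. Write $\eta:=3w^2t^2/A$, and fix $M$ so large that
\begin{equation}\label{eq:params}
 t\le\frac Aw<1,\qquad tH<2A,\qquad 3wt+\eta\le\frac A{12},\qquad \eta<\frac{At}{20}.
\end{equation}
Define $K_M$, $\psi_s$, and $\Pi$ as in Section~\ref{sec:clinch}.

For $t_1,t_2\in(0,t]$, the profile $\mathcal P(t_1,t_2)$ has three orders. The \emph{seller} sells $X$, with value $1$ and budget $M$. \emph{Buyer} $i\in\{1,2\}$ sells $Y$, with margin $t_i$ and budget $q_i$. The profile $\wt{\mathcal P}(t_1,t_2)$ appends $H/w$ decoys, each selling $Y$ with margin $t_0$ and budget $w$. All these orders are eligible.

In an outcome, let $y_i$ be the sale of sell-$Y$ order $i$, and let $R:=\sum_iy_i$. Let $W$ be the total utility of the sell-$Y$ orders, and let $e\ge0$ be the seller's utility.

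\begin{lemma}[Structure of outcomes]\label{lem:structure}
On each of these profiles, the following hold almost surely.
\begin{enumerate}
\item If a sell-$Y$ order has unspent budget, every sell-$Y$ order of smaller margin receives the zero trade.
\item $M\le R<H$.
\item $W\le\sum_it_iy_i-K_M(R)\le W+e\le tH$, where the sum is over all sell-$Y$ orders.
\item If buyer~1 has strictly the largest margin among sell-$Y$ orders, then $\psi_{t_1}$ is nonincreasing on $[y_1,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~1 is the priority argument of \cite{ZLS}. If the order of smaller margin held any $X$, it could sell a little to the other order at a price between their values. This violates the internal clause. So it receives nothing, and by individual rationality it pays nothing.

Suppose the seller delivers $m\le M$ units of $X$. It then receives $m+e$ units of $Y$, and the pool receives $\omega:=R-m-e$. The sell-$Y$ orders receive $m+F(\omega)=R-e-K(\omega)$ units of $X$. Hence
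\begin{equation}\label{eq:W}
 W=\sum_it_iy_i-e-K(\omega).
\end{equation}
Since $(R-M)_+\le\omega_++e$, property \eqref{eq:K} gives $K_M(R)\le K(\omega)+e$. This proves the first inequality of item~3. As $W\ge0$, it follows that $K_M(R)\le tR$. But $K_M(r)/r$ is nondecreasing, and $K_M(H)=K(2w)\ge2A>tH$. Thus $R<H$, and \eqref{eq:W} gives $W+e\le tH$.

One of the two buyers therefore has unspent budget. Its value exceeds the seller's, so the internal clause forces $m=M$. For any buyer $i$ with unspent budget, the pool clause gives
\begin{equation}\label{eq:poolclause}
 K'_+(\omega)\ge t_i>0.
\end{equation}
Hence $0<\omega\le R-M$, and $K(\omega)\le K_M(R)$. This completes items~2 and~3.

For item~4, if $y_1<q_1$, then $y_1=R$ by item~1, and \eqref{eq:poolclause} gives $K'_+(y_1-M)\ge t_1$. If $y_1=q_1$, then $K'_+(y_1-M)=K'_+(w)\ge A/w\ge t_1$. The claim follows by convexity.
\end{proof}

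Let $\cU_i(t_1,t_2)$ and $z_i(t_1,t_2)$ be the expected utility and expected sale of buyer $i$ on $\mathcal P(t_1,t_2)$. Tildes denote the same quantities on $\wt{\mathcal P}(t_1,t_2)$. Regard them as functions of the buyer's own margin. Incentive compatibility gives $\cU_i(s')\ge\cU_i(s)+(s'-s)z_i(s)$ for all $s,s'\in(0,t]$. As in Myerson~\cite{Mye}, it follows that $z_i$ is nondecreasing and
\begin{equation}\label{eq:envelope}
 \cU_i(s')-\cU_i(s)=\int_s^{s'}z_i(r)\dif r.
\end{equation}
The same holds with tildes.

\subsection{Two Comparisons}

\begin{lemma}[Without decoys]\label{lem:without}
For $s\in(0,t]$, the profile $\mathcal P(t,s)$ satisfies $\Ex e\le3wt$ and $\cU_2(t,s)\le\eta$.
\end{lemma}

\begin{proof}
On every profile without decoys, $y_1\ge R-w\ge M-w$. By \eqref{eq:envelope} and individual rationality, $\Ex W\ge\cU_1(t,s)\ge t(M-w)=tH-3wt$. Item~3 of Lemma~\ref{lem:structure} now gives
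\[
 \Ex e\le3wt,\qquad \Ex K_M(R)\le3wt.
\]
For $s<t$, item~1 shows that $y_2>0$ only if $R\ge q_1$, in which case $K_M(R)\ge A$. By Markov's inequality, $z_2(t,s)\le3w^2t/A=\eta/t$.

It remains to bound the utility of buyer~2 at small margins, for which we adapt the spot-value argument of \cite{ZLS}. When $t_1>s$, item~4 shows that $y_1$ is at least the smallest maximizer of $\psi_{t_1}$. Equations \eqref{eq:Pi} and \eqref{eq:envelope} give $\cU_1(t,s)\ge\Pi(t)-\Pi(s)$. Item~3 gives $W\le\psi_t(R)\le\Pi(t)$. Hence $\cU_2(t,s)\le\Pi(s)$, which tends to zero as $s\downarrow0$. Integrating the bound on $z_2$ completes the proof.
\end{proof}

\begin{lemma}[With decoys]\label{lem:with}
For $s\in(t_0,t]$, the profile $\wt{\mathcal P}(t,s)$ satisfies
\[
 \Ex e\le3wt,\qquad \wt\cU_2(t,s)\le\eta,\qquad \wt\cU_1(t,s)\le A/3.
\]
\end{lemma}

\begin{proof}
Since $R<H$, one of the two buyers has unspent budget. Its margin exceeds $t_0$, so almost surely every decoy receives the zero trade. Starting from the truthful profile $\mathcal P(t,s)$, either the seller or buyer~2 can therefore submit the decoys and obtain exactly the utility of its own order in $\wt{\mathcal P}(t,s)$. Incentive compatibility and Lemma~\ref{lem:without} give the first two bounds.

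The decoys have total budget $H$, so one of them always has unspent budget. When $t_1<t_0$, buyer~1 thus receives the zero trade, and $\wt\cU_1(t_1,s)=0$. By \eqref{eq:envelope}, $\wt\cU_1(t,s)\le(t-t_0)q_1=A/3$.
\end{proof}

\subsection{The Contradiction}

\begin{proof}[Proof of Theorem~\ref{thm:imp}]
Fix $s\in(t_0,t)$ and consider $\wt{\mathcal P}(t,s)$. The decoys do not trade, so $R=y_1+y_2$. The function $K_M$ is $1$-Lipschitz by \eqref{eq:K}. Items~3 and~4 of Lemma~\ref{lem:structure} give, almost surely,
\[
 W+e\ \ge\ ty_1-K_M(y_1+y_2)\ \ge\ \psi_t(y_1)-y_2\ \ge\ \psi_t(q_1)-y_2\ =\ \frac{2A}3-y_2.
\]
Take expectations, and apply Lemma~\ref{lem:with} and \eqref{eq:params}:
\[
 \wt z_2(t,s)\ \ge\ \frac{2A}3-\frac A3-\eta-3wt\ \ge\ \frac A4.
\]
Since $t-t_0=t/5$, equation \eqref{eq:envelope} and individual rationality yield
\[
 \wt\cU_2(t,t)\ \ge\ \frac{At}{20}\ >\ \eta.
\]
This contradicts Lemma~\ref{lem:with}.

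The only deviations used are value misreports at the true budget and the addition of decoys. Each decoy declares $w$, which is at most the true budget of either trader who submits it. This proves the last sentence of the theorem.
\end{proof}

The proof uses no symmetry between orders and never reorders them. It does use individual rationality in every realization. We do not know whether almost-sure weak Pareto optimality becomes attainable when individual rationality is required only in expectation.

\end{document}
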